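# Complete classification of fixed lines in the non-Hermitian Kitaev chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed line is a line of Hamiltonians along which a ground state does not change. Shi and Song found such lines in a Kitaev ring with staggered imbalanced pairing at zero chemical potential. We determine all fixed lines of the gapped Kitaev ring at any chemical potential, allowing arbitrary finite-range perturbations, including non-Hermitian, disordered and interacting ones. Away from the disorder circle, the perturbations of range $r$ that fix the ground state are exactly $2r$ independent quadratic conserved charges and their combinations, or $4r$ at zero chemical potential. More generally, a gapped translation-invariant free-fermion state in any dimension has interacting fixed lines if and only if it has a strictly local linear annihilator. On the circle we construct disordered non-Hermitian chains with fixed ground states, a real gapped spectrum and exact Majorana zero modes. Finally, we derive the logarithmic time at which the fidelity collapses near the original fixed lines, and give non-Hermitian fixed lines that remain stable for all times.

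## I. Introduction

An exact eigenstate shared by a family of Hamiltonians is preserved however fast the parameters vary within that family. Such states are especially useful in non-Hermitian many-body systems, where adiabatic arguments are often unavailable. The Kitaev chain [1] with imbalanced pair creation and annihilation [2,3] provides an example. Shi and Song [4] showed that, at zero chemical potential and with periodic boundaries, a staggered imbalance leaves the ground state unchanged. They called the resulting parameter lines *fixed lines*. The spectrum on these lines is complex, and their numerics show an abrupt loss of fidelity some time after a small chemical potential is switched on. The spectrum and phase diagram for a more general staggered imbalance were obtained in Ref. [5].

Here we ask which perturbations fix the ground state. This is the problem of finding all local Hamiltonians with a given eigenstate. It can be treated numerically at a given size and range [6], and it has recently been solved for the $W$ state [7] and for matrix product states [8]. The Kitaev ground state, however, is a matrix product state only on special curves [9], and our main results concern the rest of the phase diagram.

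There we find that a perturbation which fixes the ground state must be quadratic and must commute with the Hamiltonian. This resembles Coleman's theorem in relativistic field theory [10]. The quadratic conserved charges themselves are known, including the staggered ones found by Fagotti [11]. What is new is that nothing else fixes the state. The proof uses the branch points of the dispersion at complex momentum.

Section II introduces the model and states the classification. Section III proves it and extends the exclusion of interactions to general lattices. Section IV treats the disorder circle, and Sec. V the quench dynamics. Section VI is a summary. The Appendix contains two longer proofs.

## II. Model and fixed lines

On a ring of even length $L$, let

$$
H_0=\sum_{l=1}^{L}\Big[\big(Jc_l^\dagger c_{l+1}+\Delta c_l^\dagger c_{l+1}^\dagger+\mathrm{H.c.}\big)+\mu(1-2n_l)\Big], \tag{1}
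$$

with $J,\Delta>0$ and $|\mu|\ne J$. It is gapped and has a unique ground state $|G\rangle$. The model of Ref. [4] is $H_0+\delta V_s$, where $\Delta=(\Delta_a+\Delta_b)/2$, $\delta=(\Delta_a-\Delta_b)/2$ and

$$
V_s=\sum_l(-1)^l\big(c_l^\dagger c_{l+1}^\dagger-c_{l+1}c_l\big). \tag{2}
$$

An operator $V$ has *range* $r\ge1$ if it is a sum of even polynomials in the fermion operators, each supported on $r+1$ consecutive sites. The coefficients are arbitrary complex numbers and may depend on position. We call $V$ a *fixed direction* if $V|G\rangle\propto|G\rangle$, and then call $H_0+\lambda V$ a fixed line. Evolution under any time-dependent combination of fixed directions only multiplies $|G\rangle$ by a number.

For $z=e^{ik}$ with $z^L=1$ and $v\in\mathbb C^2$, define

$$
\psi(z,v)=L^{-1/2}\sum_l z^l(v_1c_l^\dagger+v_2c_l).
$$

Then $[H_0,\psi(z,v)]=\psi(z,h(z)v)$, with

$$
h(z)=\xi(z)\tau_z+i\Delta(z-z^{-1})\tau_y,\qquad \xi(z)=J(z+z^{-1})-2\mu , \tag{3}
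$$

where the $\tau$'s are Pauli matrices. The square of $h$ is the scalar

$$
g(z)=(J^2-\Delta^2)(z^2+z^{-2})-4J\mu(z+z^{-1})+2J^2+2\Delta^2+4\mu^2. \tag{4}
$$

The quasiparticle energy is $\varepsilon=\sqrt g>0$, and $P=(\varepsilon+h)/2\varepsilon$ projects onto quasiparticle creation operators. The curve $\mu^2+\Delta^2=J^2$ is the disorder circle [12].

A quadratic operator of period two is determined, up to a constant, by the matrices $M_\pm$ in

$$
[V,\psi(z,v)]=\psi\big(z,M_+(z)v\big)+\psi\big(-z,M_-(z)v\big). \tag{5}
$$

By the degree of a Laurent polynomial we mean the largest absolute value of its exponents.

**Theorem 1.** *Let $\mu^2+\Delta^2\neq J^2$ and $L>8r+16$. An operator $V$ of range $r$ is a fixed direction if and only if it is quadratic and commutes with $H_0$. These operators are exactly those of the form (5) with*

$$
M_+=p_0+p_1h,\qquad M_-=\tau_x(p_2+p_3h). \tag{6}
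$$

*Here $p_0,p_2$ are Laurent polynomials of degree at most $r$, $p_1,p_3$ are Laurent polynomials of degree at most $r-1$, and*

$$
\begin{aligned}
p_0(1/z)&=-p_0(z), & p_1(1/z)&=p_1(z),\\
p_2(-1/z)&=-p_2(z), & p_3(-1/z)&=p_3(z),
\end{aligned}\tag{7}
$$

*with $p_2=p_3=0$ unless $\mu=0$. Modulo constants, the fixed directions form a complex vector space of dimension $2r$ for $\mu\ne0$ and $4r$ for $\mu=0$.*

For $r=1$, a basis consists of $H_0$ and the current $i\sum_l(c_l^\dagger c_{l+1}-\mathrm{H.c.})$, supplemented at $\mu=0$ by $V_s$ and the dimerization

$$
V_d=\sum_l(-1)^l\big(\Delta c_l^\dagger c_{l+1}+Jc_l^\dagger c_{l+1}^\dagger+\mathrm{H.c.}\big). \tag{8}
$$

Direct commutation gives $M_-=(z+z^{-1})\tau_x$ for $V_s$ and $M_-=-\tau_xh$ for $V_d$. The fixed lines of Ref. [4] thus use one of four nearest-neighbor directions.

For $\mu\ne0$ off the circle, the theorem has three consequences:

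1. Every fixed direction is translation invariant, so no finite-range counterterm can restore a staggered fixed line.
2. No fixed direction consists of pairing terms alone, since the diagonal entries $p_0\pm p_1\xi$ of $M_+$ would have to vanish.
3. $H_0+V$ is diagonal in the quasiparticles of $H_0$, so its spectrum is real only if it is Hermitian.

## III. Absence of interacting fixed lines

### A. The eigenstate condition

Write $\psi_{l1}=c_l^\dagger$ and $\psi_{l2}=c_l$, and normal order $V$ with respect to $|G\rangle$:

$$
V=\langle V\rangle+\sum_{n\ge2}\sum_{x,\alpha}T_n(x_1\alpha_1,\dots,x_n\alpha_n):\!\psi_{x_1\alpha_1}\cdots\psi_{x_n\alpha_n}\!: ,
$$

with $T_n$ antisymmetric. Wick contractions only remove factors, so each $T_n$ still has range $r$. The $n$th term creates exactly $n$ quasiparticles from $|G\rangle$. Hence

$$
\big\|(V-\langle V\rangle)|G\rangle\big\|^2=\sum_{n\ge2} n!\,\big\|P^{\otimes n}T_n\big\|^2. \tag{9}
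$$

Set $x_j=x_n+y_j$ and fix the total momentum $q=z_1\cdots z_n$. The Fourier transform of $T_n$ then has the form

$$
\hat T_n=\sum_{|y_j|\le r}f_q(y)\prod_{j<n}z_j^{-y_j},\qquad f_q(y)\in(\mathbb C^2)^{\otimes n}. \tag{10}
$$

At fixed $q$ this is a Laurent polynomial of degree at most $r$ in each of $z_1,\dots,z_{n-1}$, whether or not $V$ is translation invariant. By Eq. (9), $V$ is a fixed direction exactly when

$$
\prod_{j=1}^n(\varepsilon_j+h_j)\,\hat T_n=0 \tag{11}
$$

for all $n\geq 2$ and all allowed momenta. Here $\varepsilon_j=\varepsilon(z_j)$, and $h_j=h(z_j)$ acts on the $j$th tensor factor.

### B. Independence of the square roots

The zeros of $g$ in $\mathbb C^*=\mathbb C\setminus\{0\}$ are the nonzero numbers among

$$
w_\pm=\frac{\mu\pm\sqrt{\mu^2+\Delta^2-J^2}}{J+\Delta}
$$

and their inverses. Off the circle, $w_+\ne w_-$. Also $w_+w_-\ne1$ because $\Delta>0$, and $w_\pm^2\neq1$ because $|\mu|\ne J$. Thus $g$ has zeros in $\mathbb C^*$, and all of them are simple.

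Call $q$ *resonant* if $g(q/z)\equiv g(z)$. By Eq. (4), this means $q=1$, or $q=-1$ and $\mu=0$.

**Lemma.** *Let $u_0,u_1,u_2,u_3$ be Laurent polynomials of degrees at most $D,D-1,D-1,D-2$. Off the circle the following hold.*

*(a) If $u_0+\varepsilon u_1$ vanishes at more than $4D$ points with $|z|=1$, then $u_0=u_1=0$.*

*(b) Let $|q|=1$ be nonresonant, and put $\varepsilon'(z)=\varepsilon(q/z)$. If $u_0+\varepsilon u_1+\varepsilon'u_2+\varepsilon\varepsilon'u_3$ vanishes at more than $8D$ points with $|z|=1$, then all $u_i=0$.*

*Proof.* (a) The Laurent polynomial $u_0^2-gu_1^2$ has degree at most $2D$ and more than $4D$ zeros, so it vanishes identically. Since $g$ has a simple zero, it is not the square of a rational function. Hence $u_1=u_0=0$.

(b) Multiply the four expressions obtained by changing the signs of $\varepsilon$ and $\varepsilon'$. The product is a Laurent polynomial of degree at most $4D$, so it vanishes identically. The factors are analytic near $|z|=1$, so one of them vanishes identically.

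Let $g'(z)=g(q/z)$. The polynomials $g$ and $g'$ have the same extreme exponents and the same nonzero constant term. If they had the same zeros, they would be equal. Therefore each of $g$, $g'$ and $gg'$ has a simple zero, and none is a square in $\mathbb C(z)$. It follows that $\mathbb C(z)(\varepsilon,\varepsilon')$ has degree four over $\mathbb C(z)$, with basis $1,\varepsilon,\varepsilon',\varepsilon\varepsilon'$. So all $u_i$ vanish. ∎

### C. Proof of Theorem 1

*Interactions.* Let $n\ge3$ and fix $q$. Put $S=\prod_{j=2}^{n-1}(\varepsilon_j+h_j)\hat T_n$. Hold $z_2,\dots,z_{n-1}$ fixed and vary $z_1$, so that $z_n=q'/z_1$ with $q'=q/(z_2\cdots z_{n-1})$. Equation (11) becomes

$$
h_1h_nS+\varepsilon_1h_nS+\varepsilon_nh_1S+\varepsilon_1\varepsilon_nS=0
$$

at $L>8(r+2)$ values of $z_1$. Part (b), applied to each component with $D=r+2$, gives $S=0$ whenever $q'\ne\pm1$.

Now hold $z_1,z_3,\dots,z_{n-1}$ fixed and vary $z_2$. Write $S=(\varepsilon_2+h_2)S'$, where $S'$ has degree at most $r$ in $z_2$. We have shown that $S$ vanishes for at least $L-2>4(r+1)$ values of $z_2$. Part (a) gives $S'=0$ for all $z_2$. Applying part (a) to $z_3,\dots,z_{n-1}$ in turn removes the remaining factors, and $\hat T_n=0$.

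*Quadratic terms.* Let $n=2$. For nonresonant $q$, part (b) gives $\hat T_2=0$. For resonant $q$ we have $\varepsilon_2=\varepsilon_1$, and Eq. (11) reads

$$
(g+h_1h_2)\hat T_2+\varepsilon_1(h_1+h_2)\hat T_2=0 .
$$

Part (a) gives $(h_1+h_2)\hat T_2=0$, which says that $[H_0,V]=0$. Conversely, any operator commuting with $H_0$ has the unique ground state as an eigenvector.

*The explicit list.* Only $q=\pm1$ survive, so $V$ has the form (5), with $M_\pm$ of degree at most $r$. Such matrices come from a quadratic operator exactly when they are antisymmetric with respect to the anticommutator, that is,

$$
M_\pm(\pm1/z)=-\tau_xM_\pm(z)^T\tau_x. \tag{12}
$$

Commutation with $H_0$ means $h(\pm z)M_\pm(z)=M_\pm(z)h(z)$. Since $L>2r+2$, these relations hold identically in $z$. At $\mu=0$ we have $h(-z)=\tau_xh(z)\tau_x$, so both $M_+$ and $\tau_xM_-$ commute with $h$.

A $2\times2$ matrix commuting with $h$ has the form $p+p'h$. Its trace shows that $p$ is a Laurent polynomial of degree at most $r$, and the same then holds for $p'\xi$ and $p'(z-z^{-1})$. Since $\xi(\pm1)\ne0$, $p'$ is a Laurent polynomial of degree at most $r-1$. This gives Eq. (6). Using $h(1/z)=-\tau_xh(z)^T\tau_x$, Eq. (12) reduces to Eq. (7), which leaves $r$ free coefficients in each $p_i$. ∎

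### D. General lattices

Now let $H_0$ be any Hermitian, translation-invariant, finite-range quadratic Hamiltonian on $\mathbb Z_L^d$, with finitely many orbitals per cell. Assume it is gapped, meaning that $h(z)$ is invertible on the torus $\mathbb T=\{z\in\mathbb C^d:|z_1|=\dots=|z_d|=1\}$. Range $r$ now refers to cubes of side $r+1$, and Eqs. (9) and (10) still hold.

A *local annihilator* is a nonzero vector of Laurent polynomials with $P(z)v(z)=0$ on $\mathbb T$. It corresponds to a linear fermion operator $A$ of finite support with $A|G\rangle=0$. Such operators underlie frustration-free free-fermion models [13]. If one exists, then $A^\dagger A\,n_x$, with $x$ outside the support of $A$, is an interacting fixed direction. The converse also holds, in a quantitative form.

**Theorem 2.** *Suppose there is no local annihilator. For each $r$ there are $L_0$ and $\kappa>0$ such that, for all $L\ge L_0$ and all $V$ of range $r$,*

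$$
\big\|(V-\langle V\rangle)|G\rangle\big\|^2\ \ge\ \kappa\sum_{n\ge3}\|T_n\|^2 . \tag{13}
$$

*In particular, every fixed direction is quadratic.*

The proof is in Appendix 1. The hypothesis holds whenever $h^2$ is a scalar that is not the square of a rational function, because $(\varepsilon+h)v=0$ would make $\varepsilon$ rational. Equation (13) also excludes approximate interacting fixed lines. A uniform quartic interaction of strength $U$ leaves a variance of at least order $|U|^2L^d$, whatever quadratic terms of range $r$ are added.

## IV. Disorder circle and Majorana zero modes

We return to the chain and take $\mu^2+\Delta^2=J^2$. Here $H_0$ is frustration free, and exact ground states and zero modes of related Hermitian chains are known [14]. Put

$$
\alpha=\sqrt{\tfrac{J-\mu}2},\qquad \beta=\sqrt{\tfrac{J+\mu}2},\qquad X_l=c_l^\dagger+c_{l+1}^\dagger,\qquad Y_l=c_{l+1}-c_l,
$$

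so that $\Delta=2\alpha\beta$, and define

$$
A_l=\alpha X_l^\dagger+\beta Y_l^\dagger,\qquad B_l=\frac{X_l}{4\alpha}+\frac{Y_l}{4\beta},\qquad C_l=\frac{X_l}{4\alpha}-\frac{Y_l}{4\beta}.
$$

Expanding these expressions gives

$$
\begin{gathered}
\{A_l,B_j\}=\delta_{lj},\qquad \{A_l,A_j\}=\{B_l,B_j\}=0,\qquad H_0=\sum_lA_l^\dagger A_l-JL,\\
A_l^\dagger=2JB_l-2\mu C_l,\qquad C_l=\frac{B_{l-1}+B_{l+1}}2+\frac{A_{l-1}-A_{l+1}}{4\Delta}.
\end{gathered}\tag{14}
$$

Thus $|G\rangle$ is the common vacuum of the $A_l$, and the states $B_{l_1}\cdots B_{l_n}|G\rangle$ with $l_1<\dots<l_n$ form a basis.

This determines all fixed directions on the circle. Each $c_l$ and $c_l^\dagger$ is a linear combination of $A_{l-1},A_l,B_{l-1},B_l$. Express $V$ in these operators and move every $A$ to the right. The nonconstant terms containing only $B$'s produce independent states, so they must cancel. Hence the fixed directions are exactly

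$$
V=\text{const}+\sum_lO_lA_l, \tag{15}
$$

with $O_l$ odd. If $V$ has range $r$, then $O_l$ can be taken within distance $r+2$ of site $l$. Equation (15) is a fermionic counterpart of the results of Refs. [7,8], and it completes the classification.

A useful choice is the imbalanced pairing term

$$
W_l=2C_lA_l=n_l+n_{l+1}-1+\frac{(J+\mu)c_l^\dagger c_{l+1}^\dagger-(J-\mu)c_{l+1}c_l}{\Delta}.
$$

For arbitrary real $\lambda_l$, put $m_l=\mu-\lambda_l$ and

$$
H_\lambda=\sum_l\big(A_l^\dagger A_l+\lambda_lW_l\big)=2\sum_l(JB_l-m_lC_l)A_l . \tag{16}
$$

The sum runs to $L$ for a ring and to $L-1$ for an open chain.

**Theorem 3.** *Suppose $m=\max_l|m_l|<J$.*

*(i) If all $m_l$ are positive, or all are negative, the spectrum of $H_\lambda$ is real and has a gap of at least $2(J-m)$. The ground space is independent of the $\lambda_l$. It is spanned by $|G\rangle$ on the ring, and by $|G\rangle$ and $B_L|G\rangle$ on the open chain.*

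*(ii) For any signs of the $m_l$, the finite open chain has two exact zero modes. They are localized at opposite ends, with amplitudes $O(w^j)$ at distance $j$ from the end, where $w=m/(J+\sqrt{J^2-m^2})<1$.*

*Proof.* (i) By Eq. (14), $H_\lambda$ equals $\sum_{jl}\mathcal M_{jl}B_jA_l$ plus terms containing two $A$'s, where

$$
\mathcal M_{jl}=2J\delta_{jl}-m_l(\delta_{j,l+1}+\delta_{j,l-1}).
$$

The extra terms lower the number of $B$'s in a basis state. So $H_\lambda$ is block triangular, and its eigenvalues are the sums of subsets of the eigenvalues of $\mathcal M$.

Conjugation by $\mathrm{diag}\sqrt{|m_l|}$ makes $\mathcal M$ real symmetric, with off-diagonal entries of modulus $\sqrt{m_lm_{l+1}}\le m$. Its eigenvalues are therefore real and at least $2(J-m)$. For the open chain, the last column of $\mathcal M$ is replaced by zero. This gives one zero eigenvalue, and the same bound holds for the remaining block. The stated vectors are annihilated by every $A_l$ in Eq. (16), so they span the ground space.

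(ii) For numbers $s_0,\dots,s_L$, let

$$
\chi=\sum_{l=1}^L\Big[\frac{s_{l-1}-s_l}{\alpha}\,c_l^\dagger+\frac{s_{l-1}+s_l}{\beta}\,c_l\Big].
$$

For $1\le l<L$ we have $\{A_l,\chi\}=0$, $\{B_l,\chi\}=2s_l/\Delta$ and $\{C_l,\chi\}=(s_{l-1}+s_{l+1})/\Delta$. Hence $[H_\lambda,\chi]=0$ if $2Js_l=m_l(s_{l-1}+s_{l+1})$ for these $l$. A solution is

$$
s_0=1,\qquad s_l=\rho_ls_{l-1},\qquad \rho_L=0,\qquad \rho_l=\frac{m_l}{2J-m_l\rho_{l+1}} .
$$

Since $w=m/(2J-mw)$, downward induction gives $|\rho_l|\le w$. The mirror construction gives the mode at the other end. ∎

For $\lambda_l=(-1)^l\lambda$ on a ring, the density terms cancel and leave pure staggered pairing:

$$
\frac\lambda\Delta\sum_l(-1)^l\big[(J+\mu)c_l^\dagger c_{l+1}^\dagger-(J-\mu)c_{l+1}c_l\big]. \tag{17}
$$

This reduces to $\lambda V_s$ at $\mu=0$, and continues that fixed line to nonzero $\mu$. The eigenvalues of $\mathcal M$ are $2J\pm2\sqrt{\mu^2-\lambda^2}\cos k$, which are real and positive for $|\lambda|<|\mu|$. By Theorem 1, no such continuation exists off the circle.

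## V. Stability of quench dynamics

Let $|G\rangle$ now be the ground state at $\mu=0$, for any $J,\Delta>0$. We evolve it with

$$
H=H_0+\delta V_s+\eta V_d ,
$$

where $\delta,\eta$ are real and $H_0$ contains a small chemical potential $\mu$. At $\mu=0$ the state is fixed for all $\delta$ and $\eta$. The case $\eta=0$ is the quench studied numerically in Ref. [4]. We use the normalized fidelity

$$
F(t)=\frac{|\langle G|e^{-iHt}|G\rangle|^2}{\|e^{-iHt}|G\rangle\|^2}.
$$

In this section and in Appendix 2, $h$ and $\varepsilon$ are evaluated at $\mu=0$, so $h=2J\cos k\,\tau_z-2\Delta\sin k\,\tau_y$. Let Pauli matrices $\sigma$ act on the pair of momenta $(k,k+\pi)$, with $-\pi/2<k\le\pi/2$. From the matrices $M_-$ given below Eq. (8), commutation with $H$ acts as

$$
\mathfrak h_k=\sigma_zh+N-2\mu\tau_z,\qquad N=i\sigma_y\tau_x(\eta h-2\delta\cos k). \tag{18}
$$

The matrix $N$ commutes with $\sigma_zh$, anticommutes with $\sigma_z$, and satisfies $N^2=\eta^2\varepsilon^2-4\delta^2\cos^2k$. At $\mu=0$ the four eigenvalues of $\mathfrak h_k$ are therefore

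$$
\pm\varepsilon\pm2\sqrt{(\eta^2J^2-\delta^2)\cos^2k+\eta^2\Delta^2\sin^2k}. \tag{19}
$$

**Theorem 4.** *(i) Let $\eta=0$ and $\delta\neq0$, and fix $L\ge6$ and $t_0>0$. As $\mu\to0$, uniformly for $0\le t\le t_0\ln(J/|\mu|)$,*

$$
F(t)=\prod_{0<k<\pi/2}\frac1{1+\mu^2a_k^2e^{4\gamma_kt}}+o(1), \tag{20}
$$

*where*

$$
\gamma_k=2|\delta|\cos k,\qquad a_k=\frac{2\Delta\sin k}{\varepsilon\sqrt{\varepsilon^2+\gamma_k^2}} .
$$

*(ii) Let $|\delta|/J<|\eta|<1$. At $\mu=0$, $H$ has a real gapped spectrum with ground state $|G\rangle$. There are $\mu_0,\kappa'>0$, independent of $L$, such that*

$$
F(t)\ge1-\kappa'L\mu^2\qquad\text{for all $t$ and all }|\mu|\le\mu_0. \tag{21}
$$

The proof is in Appendix 2. Equation (20) explains the sudden drop reported in Ref. [4]. For small $\mu$ it occurs at

$$
t_*\simeq\frac{\ln(J/|\mu|)}{2|\Delta_a-\Delta_b|\cos(2\pi/L)},
$$

so reducing $\mu$ delays the drop only logarithmically. Adding $\eta V_d$ as in (ii) removes the instability. It changes neither the fixed state nor the anti-Hermitian part of $H$.

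## VI. Summary

We have found all finite-range fixed lines of the gapped Kitaev ring. Off the disorder circle they are generated by $2r$ or $4r$ quadratic charges, and on the circle they are given by Eq. (15). In any dimension, local annihilators decide whether interacting fixed lines exist. The classification also yields non-Hermitian fixed lines with real spectra. On the circle these allow a nonzero chemical potential, disorder and open boundaries. At $\mu=0$ we obtained lines on which the fidelity under a small chemical potential obeys a time-independent bound.

The classification does not cover the gapless lines $|\mu|=J$, open chains, or perturbations of unbounded range.

## Appendix

### 1. Proof of Theorem 2

*Branches of the projector.* Factor $\det(E-h(z))$ into irreducible polynomials that are monic in $E$ and have Laurent polynomial coefficients. Let $\mathcal D\subset\mathbb X=(\mathbb C^*)^d$ be the zero set of the discriminant of the product of the distinct factors. The distinct eigenvalues of $h$ and their spectral projectors $\Pi_a$ continue analytically along every path in $\mathbb X\setminus\mathcal D$.

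Fix $z_0\in\mathbb T\setminus\mathcal D$, and let $P_\ell$ be the continuation of $P$ around a loop $\ell$ based at $z_0$. We claim that, near $z_0$,

$$
\bigcap_\ell\ker P_\ell(z)=0. \tag{A1}
$$

Because of the gap, the number of positive roots of each factor is constant on $\mathbb T$. Suppose one factor had none, and let $p$ be the product of the other distinct factors. Then $P\,p(h)=0$ on $\mathbb T$, while $p(h)\ne0$ at $z_0$. A column of $p(h)$ would be a local annihilator, which is excluded.

So every factor has a positive root. Loops permute the roots of an irreducible factor transitively, so each $\Pi_a$ is a summand of some $P_\ell$. Since $\sum_a\Pi_a=1$, Eq. (A1) follows.

*Two particles.* For $q\in\mathbb T$, let $\mathcal D_q=\{z:q/z\in\mathcal D\}$, with componentwise division. Call $q$ generic if $\mathcal D$ and $\mathcal D_q$ share no irreducible component. A shared component means that $b(z)$ and $b'(q/z)$ agree up to a monomial factor, for some non-monomial irreducible factors $b,b'$ of the discriminant. Comparing two coefficients then gives one of finitely many equations $q^{\nu}=\text{const}$ with $0\ne\nu\in\mathbb Z^d$. The nongeneric $q$ therefore have measure zero.

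Let $q$ be generic, and let $S$ be a tensor of Laurent polynomials with

$$
[P(z)\otimes P(q/z)]\,S(z)=0\quad\text{on }\mathbb T. \tag{A2}
$$

We show that $S=0$. Choose $z_0\in\mathbb T$ outside $\mathcal D\cup\mathcal D_q$. By analyticity, Eq. (A2) holds in a complex neighborhood of $z_0$.

We use the standard fact that the kernel of $\pi_1(\mathbb X\setminus\mathcal D)\to\pi_1(\mathbb X)$ is generated by meridians. A meridian follows a path toward a smooth point of $\mathcal D$, circles that point along the boundary of a small transverse disk, and retraces the path.

Every class in $\pi_1(\mathbb X)$ has a representative that avoids $\mathcal D$ and lies in a thin neighborhood of $\mathbb T$. There $P$ is analytic and single valued, because of the gap. Any loop is homotopic to such a loop followed by meridians, so every branch $P_\ell$ is reached by a product of meridians.

Since $q$ is generic, the paths and disks of these meridians can be chosen disjoint from $\mathcal D_q$. The meridians are then contractible in $\mathbb X\setminus\mathcal D_q$ and leave $P(q/z)$ unchanged. Continuing Eq. (A2) along them gives

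$$
[P_\ell(z)\otimes P(q/z)]\,S(z)=0\qquad\text{for every }\ell .
$$

By Eq. (A1), $[1\otimes P(q/z)]S=0$ near $z_0$, and by analyticity on all of $\mathbb T$. There is no local annihilator, so $S=0$.

*Three or more particles.* Let $n\ge3$ and fix any $q\in\mathbb T$. Suppose a polynomial $\hat T$ of the form (10) satisfies $\prod_jP(z_j)\hat T=0$ for all $z_1,\dots,z_{n-1}\in\mathbb T$, where $z_n=q/(z_1\cdots z_{n-1})$.

Apply the two-particle result to particles $1$ and $n$. It gives $\prod_{j=2}^{n-1}P(z_j)\hat T=0$ whenever $q/(z_2\cdots z_{n-1})$ is generic, and hence everywhere by continuity. The absence of local annihilators then removes the projectors for $z_2,\dots,z_{n-1}$ one at a time. Thus $\hat T=0$.

*The uniform bound.* Let $Q(q,f)$ be the average of $\|\prod_jP(z_j)\hat T\|^2$ over $\mathbb T^{n-1}$, where $f$ is the coefficient array in Eq. (10). It is continuous and positive on the compact set $q\in\mathbb T$, $\|f\|=1$, so it has a positive minimum there.

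The averages over the allowed momenta are Riemann sums that converge uniformly to $Q$ on this set. For large $L$ they are therefore at least $\kappa\|f\|^2$, for some $\kappa>0$. For $L>2r$, the corresponding average of $\|\hat T\|^2$ equals $\|f\|^2$. Summing over $q$ gives $\|P^{\otimes n}T_n\|^2\ge\kappa\|T_n\|^2$. Only finitely many $n$ occur at range $r$, so Eq. (9) yields Eq. (13). ∎

### 2. Proof of Theorem 4

Let $\mathcal W$ be the space of linear operators that annihilate $|G\rangle$. In block $k$ it is the negative eigenspace of $\sigma_zh$. The evolved state is Gaussian, and its annihilators form the space $\mathcal W(t)=e^{-i\mathfrak ht}\mathcal W$. The Onishi overlap formula [15] states that

$$
F(t)=\prod_{j=1}^L\cos\theta_j , \tag{A3}
$$

where the $\theta_j$ are the principal angles between $\mathcal W$ and $\mathcal W(t)$. Each block contributes two angles.

*(i)* At $k=0$, $\mathfrak h_k$ commutes with $\sigma_zh$, so the angles vanish. At $k=\pi/2$, if this momentum is allowed, $\mathfrak h_k$ is Hermitian and gapped, so the angles are $O(\mu)$ at all times.

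Consider any other block. At $\mu=0$, $\mathfrak h_k$ has simple eigenvalues $\rho\varepsilon+is\gamma_k$, with $\rho,s=\pm$. Its eigenvectors $v_{\rho s}$ are orthonormal, with projectors

$$
\tfrac14\big(1+\rho\,\sigma_zh/\varepsilon\big)\big(1-s\,\mathrm{sgn}(\delta)\,\sigma_y\tau_x\big).
$$

Taking the trace of the appropriate product gives

$$
|\langle v_{++}|\tau_z|v_{--}\rangle|^2=\frac{4\Delta^2\sin^2k}{\varepsilon^2}.
$$

For small $\mu$, the eigenvalues and eigenvectors are analytic in $\mu$. In the perturbed eigenbasis, $\mathcal W$ is the graph of a $2\times2$ matrix $Z=O(\mu)$, mapping the $\rho=-$ coordinates to the $\rho=+$ coordinates. First-order perturbation theory gives

$$
|Z_{+-}|=\frac{2|\mu|\,|\langle v_{++}|\tau_z|v_{--}\rangle|}{|2\varepsilon+2i\gamma_k|}+O(\mu^2)=|\mu a_k|+O(\mu^2).
$$

Evolution multiplies $|Z_{s's}|$ by $\exp[(s'-s)\gamma_kt+O(\mu t)]$, and $\mu t\to0$ in the stated time window. Only $Z_{+-}$ grows. The other entries remain $O(\mu)$, and $\det Z$ remains $O(\mu^2)$. Hence

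$$
\det\big[1+Z(t)^\dagger Z(t)\big]=\big(1+\mu^2a_k^2e^{4\gamma_kt}\big)\big(1+o(1)\big).
$$

In an orthonormal basis, the product of the cosines between a graph and its base space is $\det(1+Z^\dagger Z)^{-1/2}$. The perturbed basis differs from the $v_{\rho s}$ by a matrix $1+O(\mu)$. This changes the product by $o(1)$, uniformly in $Z$, because the product is continuous on the compact Grassmannian. The blocks $k$ and $-k$ contribute equally, which gives Eq. (20).

*(ii)* For $|\delta|/J<|\eta|<1$, the second term in Eq. (19) is real and nonzero, and its modulus is at most $|\eta|\varepsilon$. At $\mu=0$ the four eigenvalues are thus real and distinct for every real $k$, and the two negative ones belong to $\mathcal W$. The quasiparticle energies are at least $(1-|\eta|)\varepsilon$, which proves the first assertion.

For every real $\mu$ we have $\sigma_z\tau_z\,\mathfrak h_k^*\,\sigma_z\tau_z=\mathfrak h_k$, so the characteristic polynomial is real. Simple real roots of a real polynomial remain real under a small real perturbation. By compactness in $k$, there is a $\mu_0$ such that the eigenvalues stay real, and uniformly separated from each other and from zero, for $|\mu|\le\mu_0$.

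The spectral projectors are then uniformly bounded and smooth in $\mu$. Let $R_\mu$ be the spectral projector onto the negative eigenvalues, so that $R_0$ is the orthogonal projector onto $\mathcal W$. There are constants $K,K'$, independent of $k$ and $t$, with

$$
\|e^{-i\mathfrak h_kt}\|\le K,\qquad\|R_\mu-R_0\|\le K'|\mu|.
$$

A unit vector in $\mathcal W(t)$ has the form $u=e^{-i\mathfrak ht}v$, with $v\in\mathcal W$ and $\|v\|\le K$. Since $R_\mu$ commutes with the evolution,

$$
(1-R_0)u=(R_\mu-R_0)u+e^{-i\mathfrak ht}(R_0-R_\mu)v .
$$

So $\sin\theta_j\le(1+K^2)K'|\mu|$ for every $j$. Equation (A3) gives $1-F\le\sum_j\sin^2\theta_j$, which proves Eq. (21) with $\kappa'=(1+K^2)^2K'^2$. ∎
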